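\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}
\title[Green's functions of domains]{Green's functions of domains under a
weighted Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Munteanu, Sung and Wang proved that, under a weighted Poincar\'e inequality
and a matching Ricci lower bound, the weighted integral of the Green's
function over a ball grows at most linearly in the radius. We prove a
two-sided estimate for the Green's function of an arbitrary domain, in which
the radius is replaced by a mean distance with respect to harmonic measure. A
version with the optimal constant $1/4$ holds with no assumption on the
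curvature. This yields supersolutions of optimal growth for the Poisson
equation with nondecaying data. As an application, a complete K\"ahler
manifold whose Ricci curvature at infinity is at least $-K$ times the weight,
with $K<4$, has at most one nonparabolic end. If it is nonparabolic, its finite
energy holomorphic maps into complete Hermitian manifolds are constant. The
number $4$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{MSW2}, Munteanu, Sung and Wang studied the Poisson equation on a
Riemannian manifold $(M^n,g)$ carrying a weighted Poincar\'e inequality
\begin{equation}
\int_M\rho\,\phi^2\le\int_M|\nabla\phi|^2,\qquad \phi\in C_0^\infty(M).
\label{WP}
\end{equation}
Here and below, $M$ is connected and noncompact, $n\ge2$, and $\rho\ge0$ is
continuous. When $\rho>0$, we write $r_\rho(x,y)$ and $B_\rho(x,r)$ for the
distance and the balls of the metric $\rho g$, and $r_\rho(x)=r_\rho(p,x)$ for
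a fixed point $p$. We say that $M$ satisfies (H) if (\ref{WP}) holds with
$\rho>0$, both $g$ and $\rho g$ are complete, and
\begin{equation*}
\Ric\ge-K\rho,\qquad
\sup_{B(x,\delta/\sqrt{\rho(x)})}\rho\le A\inf_{B(x,\delta/\sqrt{\rho(x)})}\rho
\quad\text{for all }x\in M,
\end{equation*}
with constants $K\ge0$ and $A,\delta>0$. Let $G$ be the minimal positive
Green's function. The main estimate of \cite{MSW2}, which extends the case of
constant $\rho$ in \cite{MSW1}, is the following.

\begin{theorem}[Munteanu--Sung--Wang]\label{MSW}
If $M$ satisfies {\rm(H)}, then for all $p,x\in M$ and $r>0$,
\begin{equation*}
\int_{B_\rho(p,r)}\rho(y)G(x,y)\,dy\le C(n,K,\delta,A)\,(1+r).
\end{equation*}
\end{theorem}

They deduce that $\Delta u=-\rho\varphi$ has a bounded solution when
$|\varphi|\le(1+r_\rho)^{-k}$ with $k>1$. From this they obtain a Liouville
theorem and connectedness at infinity for a class of K\"ahler manifolds.

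We strengthen Theorem \ref{MSW} by determining the size of the corresponding
integral for every domain. A \emph{domain} is a relatively compact connected
open set $\Omega$ with smooth boundary. Its Dirichlet Green's function,
extended by zero, is denoted by $G_\Omega$, and its harmonic measure at
$x\in\Omega$ by $\nu_x$.

\begin{theorem}\label{A}
Assume {\rm(H)}. For a domain $\Omega$, a point $x\in\Omega$ and
$0<r\le\infty$, put
\begin{equation*}
\bar r=\int_{\partial\Omega}\min\{r_\rho(x,\xi),r\}\,d\nu_x(\xi).
\end{equation*}
Then, with $C=C(n,K,\delta,A)$,
\begin{equation*}
C^{-1}(1+\bar r)\le1+\int_{B_\rho(x,r)}\rho(y)G_\Omega(x,y)\,dy\le C(1+\bar r).
\end{equation*}
\end{theorem}

Theorem \ref{MSW} follows from the crude bound $\bar r\le r$ when $\Omega$
exhausts $M$. In general $\bar r$ is much smaller than $r$ and than the
diameter of $\Omega$. Our applications all depend on having a mean, rather than
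a maximum, on the right hand side.

If the distance from $x$ is measured by $-\ln G(x,\cdot)$, the upper bound
needs none of the conditions in (H) except (\ref{WP}), and we obtain the best
constant.

\begin{theorem}\label{B}
Let $M$ be a nonparabolic manifold, not necessarily complete, on which
(\ref{WP}) holds. For a domain $\Omega$, $x\in\Omega$ and $\sigma>0$, put
\begin{equation*}
H=\int_{\partial\Omega}\ln^+\frac{\sigma}{G(x,\xi)}\,d\nu_x(\xi).
\end{equation*}
Then
\begin{equation*}
\int_\Omega\rho(y)\min\{G_\Omega(x,y),\sigma\}\,dy
\le\frac14H+\frac14\ln(1+H)+3.
\end{equation*}
The coefficient of $H$ cannot be decreased.
\end{theorem}

Testing the Poincar\'e inequality with $G^{1/2}$ between two level sets of $G$
is an idea of Li and Wang, developed in \cite{MS,MSW1,MSW2}. Catino,
Monticelli and Punzo \cite{CMP} used it with Poincar\'e inequalities at
infinity. It controls domains bounded by a level set of $G$. On the boundary
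of a general domain $G$ ranges over many scales, and we use instead the
maximum of $G_\Omega^{1/2}$ and an auxiliary function of small energy. Theorem
\ref{B} may be viewed as an analogue, for exit times of Brownian motion, of
Ledrappier's inequality $4\lambda_1\le h$ between the bottom of the spectrum
and the entropy \cite{Le}.

Estimates that are uniform over all domains are dual to the existence of
supersolutions. This takes us beyond the range $k>1$, to data whose Green
potential diverges. Our supersolutions belong to $W^{2,q}_{\rm loc}(M)$ for all
$q<\infty$.

\begin{theorem}\label{C}
Assume {\rm(H)}. Let $\kappa\ge0$ be continuous and non-increasing on
$[0,\infty)$ with $\kappa(0)=1$, and set $W(t)=1+\int_0^t\kappa$. Then there
is a function $u$ with
\begin{equation*}
\Delta u\le-\rho\,\kappa(r_\rho),\qquad |u|\le C(n,K,\delta,A)\,W(r_\rho).
\end{equation*}
On every such $M$ and for every such $\kappa$, this order of growth is optimal.
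\end{theorem}

For integrable $\kappa$ this gives back the bounded solutions of \cite{MSW2}.
For general data one cannot ask for exact solutions with the same growth. On
$\mathbb H^2\times\mathbb R$ there is a bounded $\varphi\ge0$ such that
$\Delta u=-\rho\varphi$ has no solution of subquadratic growth (Proposition
\ref{Ex}). Without (H) we have the following.

\begin{theorem}\label{Dd}
Let $M$ be nonparabolic, and suppose that (\ref{WP}) holds for functions
supported outside a compact set. For every $\varepsilon>0$ there is a function
$u$ with
\begin{equation*}
\Delta u\le-\rho,\qquad
u\ge\Big(\frac14+\varepsilon\Big)\ln\min\{G(p,\cdot),1\}.
\end{equation*}
\end{theorem}

We now turn to K\"ahler manifolds. Theorems 1.6 and 1.7 of \cite{MSW2} assume
(H), an upper bound on $\rho$, a uniform positive lower bound on
$\int_{B_\rho(x,1)}\rho$, and $\Ric\ge-\zeta\rho$ with $\zeta\to0$ at
infinity. They conclude that $M$ has one end, and that finite energy
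holomorphic maps into Hermitian manifolds of nonpositive bisectional curvature
are constant. The constant $1/4$ above allows us to weaken $\zeta\to0$ to
$\limsup\zeta<4$. We also need no upper bound or oscillation bound on $\rho$,
and no completeness of $\rho g$.

\begin{theorem}\label{E}
Let $M$ be a complete K\"ahler manifold on which (\ref{WP}) holds for
functions supported outside a compact set. Suppose that
\begin{equation*}
\Ric\ge-K\rho-f
\end{equation*}
for a constant $K<4$ and a continuous integrable function $f\ge0$. Then $M$
has at most one nonparabolic end. If $\int_E\rho=\infty$ for every end $E$,
then $M$ is connected at infinity.
\end{theorem}

\begin{theorem}\label{F}
Let $M$ be as in the first two sentences of Theorem \ref{E}, and nonparabolic.
\begin{enumerate}
\item[(a)] Every $L^2$ harmonic $1$-form on $M$ vanishes.
\item[(b)] Every finite energy holomorphic map from $M$ into a complete
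Hermitian manifold is constant.
\item[(c)] If $K<2$, the same is true for any Hermitian target, complete or
not, whose bisectional curvature is bounded above.
\end{enumerate}
\end{theorem}

The curvature hypothesis holds whenever $\Ric\ge-K\rho$ outside a compact set,
so these statements contain the two theorems of \cite{MSW2}. They require
(\ref{WP}) only at infinity, a type of extension suggested in that paper. In
(b) there is no condition on the curvature of the target. Theorem \ref{E} and
parts (a) and (b) are false for $K=4$ in every dimension. We do not know
whether (c) extends to $2\le K<4$.

For curvature bounds valid on all of $M$, the threshold $4$ was found by Li and
Wang \cite{LW2}. They proved that there is only one nonparabolic end when
$\rho$ is constant and $K<4$, and treated variable weights under further
conditions. Munteanu \cite{M}, improving one of their results, allows $K=4$
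when $\rho g$ is complete and $\rho\to0$. On Riemannian manifolds, curvature
bounds at infinity give only finiteness of the number of nonparabolic ends,
see Lam \cite{La}. The case of an integrable Ricci lower bound in Theorem
\ref{F} goes back to Li and Yau \cite{LY}.

Section \ref{S2} collects facts about functions of finite energy. Theorems
\ref{A} and \ref{B} are proved in Section \ref{S3}, Theorems \ref{C} and
\ref{Dd} in Section \ref{S4}, and Theorems \ref{E} and \ref{F} in Section
\ref{S5}.

\section{Properties of functions of finite energy}\label{S2}

Write $D(\phi)=\int_M|\nabla\phi|^2$, and let $\D$ be the space of
$\phi\in W^{1,2}_{\rm loc}(M)$ with $D(\phi)<\infty$. For nonparabolic $M$,
the completion of $C_0^\infty(M)$ in the norm $D^{1/2}$ is a subspace $\D_0$
of $\D$. The following facts are standard, see \cite{FOT,Gr}.

\begin{enumerate}
\item[(D1)] For each compact set $S$ we have $\int_S\phi^2\le C_SD(\phi)$ on
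$\D_0$. In particular, $\D_0$ contains no nonzero constant.
\item[(D2)] The almost everywhere limit of a bounded sequence in $\D_0$ lies
in $\D_0$ and is its weak limit. Hence $\Phi(\phi)\in\D_0$ if $\phi\in\D_0$
and $\Phi$ is Lipschitz with $\Phi(0)=0$. Also, an element of $\D_0$ with
values in $[0,s]$ is a norm limit of compactly supported Lipschitz functions
with values in $[0,s]$.
\item[(D3)] Each $\phi\in\D$ is uniquely the sum of an element of $\D_0$ and a
harmonic function in $\D$ (the Royden decomposition).
\end{enumerate}

We will work with the following weakening of (\ref{WP}): for some $b\ge0$ and
all compactly supported Lipschitz functions $\phi$,
\begin{equation}
\int_M\rho\,\phi^2\le D(\phi)+b\sup_M\phi^2. \label{WPb}
\end{equation}
By (D2) and Fatou's lemma, it extends to all bounded $\phi\in\D_0$.

\begin{lemma}\label{inf}
If (\ref{WP}) holds for functions supported outside a compact set $S$, then
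(\ref{WPb}) holds for some $b$. If $\rho$ satisfies (\ref{WPb}) and $f\ge0$ is
integrable, then $\rho+f$ satisfies (\ref{WPb}) with constant $b+\int_Mf$.
\end{lemma}

\begin{proof}
Choose smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ has
compact support and $\chi_2=0$ near $S$. We have
\begin{equation*}
\int_M\rho\chi_2^2\phi^2\le D(\chi_1\phi)+D(\chi_2\phi)
=D(\phi)+\int_M\big(|\nabla\chi_1|^2+|\nabla\chi_2|^2\big)\phi^2.
\end{equation*}
So we may take $b=\int_M(\rho\chi_1^2+|\nabla\chi_1|^2+|\nabla\chi_2|^2)$. The
second assertion is clear.
\end{proof}

Recall that $G(x,\cdot)$ is bounded outside any neighborhood of $x$. Thus the
Green potential of a smooth integrable function is finite and smooth.

\begin{lemma}\label{pot}
Let $M$ be nonparabolic. Let $\mu\neq0$ be a finite positive measure which is
either a point mass or has a smooth density. Set $U=\int G(\cdot,y)\,d\mu(y)$
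and $w=\min\{U/\sigma,1\}$, where $\sigma>0$. For every $s>\frac12$,
\begin{equation*}
w^s\in\D_0\quad\text{and}\quad D(w^s)\le\frac{s^2}{2s-1}\,\frac{\mu(M)}{\sigma}.
\end{equation*}
\end{lemma}

\begin{proof}
Exhaust $M$ by domains $\Omega_j$, and define $U_j,w_j$ using $G_{\Omega_j}$.
Testing $-\Delta U_j=\mu$ with $(w_j^{2s-1}-j^{1-2s})_+$ gives
\begin{equation*}
\sigma(2s-1)\int_{\{w_j>1/j\}}w_j^{2s-2}|\nabla w_j|^2\le\mu(M).
\end{equation*}
So the compactly supported functions $(w_j^s-j^{-s})_+$ satisfy the stated
energy bound. They converge pointwise to $w^s$, and (D2) applies.
\end{proof}

\section{Green's function estimates}\label{S3}

Fix a domain $\Omega$, a point $x\in\Omega$ and $\sigma>0$, and write
\begin{equation*}
v=G_\Omega(x,\cdot),\qquad v_\sigma=\min\{v,\sigma\}.
\end{equation*}
Since $\nabla v$ is integrable, Green's formula
\begin{equation}
\int_M\langle\nabla v,\nabla f\rangle=f(x)-\int_{\partial\Omega}f\,d\nu_x
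\label{Green}
\end{equation}
holds for every locally Lipschitz $f$. Both of our estimates come from the
next lemma.

\begin{lemma}\label{key}
Let $\phi$ be locally Lipschitz with $0<\phi\le\sqrt\sigma$ and $D(\phi)\le1$.
Define
\begin{equation*}
\psi=\max\{\sqrt{v_\sigma},\phi\},\qquad
J=\int_{\partial\Omega}\ln\frac{\sigma}{\phi^2}\,d\nu_x.
\end{equation*}
Then $\psi-\phi$ is Lipschitz with compact support, and
\begin{equation*}
D(\psi)\le\frac J4+\frac52,\qquad
\int_M\psi^{-2}|\nabla v_\sigma|^2\le J+15.
\end{equation*}
\end{lemma}

\begin{proof}
The function $\psi^2=\max\{v_\sigma,\phi^2\}$ is positive and locally
Lipschitz, and equals $\phi^2$ outside $\Omega$. This gives the first
assertion. Let $E_1=\{v<\phi^2\}$ and $E_2=\{\phi^2\le v<\sigma\}$. Then
$\psi=\phi$ on $E_1$, $\psi=\sqrt v$ on $E_2$, and $\psi=\sqrt\sigma$
elsewhere. Consider the finite quantities
\begin{equation*}
X=\Big(\int_{E_1}\phi^{-2}|\nabla v|^2\Big)^{1/2},\qquad
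I=\int_{E_2}v^{-1}|\nabla v|^2.
\end{equation*}
Apply (\ref{Green}) to $f=\min\{v\phi^{-2},1\}$, which equals $1$ near $x$ and
vanishes on $\partial\Omega$. As $v<\phi^2$ on $E_1$ and $D(\phi)\le1$,
\begin{equation*}
1=X^2-2\int_{E_1}v\phi^{-3}\langle\nabla v,\nabla\phi\rangle\ge X^2-2X.
\end{equation*}
Hence $X\le3$. Next apply (\ref{Green}) to $f=\ln(\psi^2/\sigma)$, which
vanishes near $x$. We get
\begin{equation*}
J=I+2\int_{E_1}\phi^{-1}\langle\nabla v,\nabla\phi\rangle\ge I-2X\ge I-6.
\end{equation*}
It remains to note that $D(\psi)\le1+I/4$ and
$\int_M\psi^{-2}|\nabla v_\sigma|^2=X^2+I$.
\end{proof}

The following statement contains the inequality in Theorem \ref{B}.

\begin{theorem}\label{B2}
Let $M$ be nonparabolic and assume (\ref{WPb}). If $\phi$ is as in Lemma
\ref{key} and belongs to $\D_0$, then
\begin{equation}
\int_M\rho\,v_\sigma\le\frac14\int_{\partial\Omega}\ln\frac{\sigma}{\phi^2}\,d\nu_x
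+\frac52+b\sigma. \label{main}
\end{equation}
In particular, with $H$ as in Theorem \ref{B},
\begin{equation*}
\int_M\rho\,v_\sigma\le\frac14H+\frac14\ln(1+H)+3+b\sigma.
\end{equation*}
\end{theorem}

\begin{proof}
We have $\psi\in\D_0$ and $v_\sigma\le\psi^2\le\sigma$. So (\ref{main})
follows from (\ref{WPb}) and Lemma \ref{key}. Now let
\begin{equation*}
w=\min\{G(x,\cdot)/\sigma,1\},\qquad\varepsilon=\frac1{1+H},\qquad
\phi=\sqrt{\varepsilon\sigma}\,w^{(1+\varepsilon)/2}.
\end{equation*}
By Lemma \ref{pot}, $\phi\in\D_0$ and $D(\phi)\le(1+\varepsilon)^2/4\le1$. For
this choice,
\begin{equation*}
J=(1+\varepsilon)H-\ln\varepsilon\le H+1+\ln(1+H).\qedhere
\end{equation*}
\end{proof}

To see that $1/4$ is optimal, take $M=\mathbb H^n$, $\rho=(n-1)^2/4$,
$\sigma=1$ and $\Omega=B(x,r)$. As $r\to\infty$ we have $H=(n-1)r+O(1)$, while
\begin{equation}
\int_\Omega\rho\,v=\frac{(n-1)^2}4\int_0^r
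\frac{\int_0^t\sinh^{n-1}s\,ds}{\sinh^{n-1}t}\,dt
=\frac{n-1}4\,r+O(1). \label{hyp}
\end{equation}
Replacing $v$ by $v_\sigma$ changes this by $O(1)$. This completes the proof
of Theorem \ref{B}.

For Theorem \ref{A} we quote two facts from \cite{MSW2}, namely Lemma 3.2 and
Proposition 3.6. Under (H), with $C=C(n,K,\delta,A)$,
\begin{gather}
G(x,y)\le e^{CR}G(x,z)\quad\text{for }y,z\in B_\rho(x,R)\setminus B_\rho(x,1),
\label{m1}\\
\int_{B_\rho(x,1)}\rho(y)G(x,y)\,dy\le C. \label{m2}
\end{gather}

\begin{proof}[Proof of Theorem \ref{A}]
Since $\Omega$ is relatively compact, we may assume $r<\infty$. Set
\begin{equation*}
B=B_\rho(x,r),\qquad\sigma=\max_{\partial B_\rho(x,1)}G(x,\cdot),\qquad
w=\min\{G(x,\cdot)/\sigma,1\}.
\end{equation*}
By the maximum principle, $v\le G(x,\cdot)\le\sigma$ outside $B_\rho(x,1)$, so
$v=v_\sigma$ there. By (\ref{m1}), and the minimum principle inside
$B_\rho(x,1)$, there is $C_1>0$ with
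\begin{equation*}
w(y)\ge e^{-C_1(1+r_\rho(x,y))}\quad\text{for all }y\in M.
\end{equation*}
We apply Lemma \ref{key} to
\begin{equation*}
\phi=\sqrt\sigma\,\max\{w,e^{-C_1(1+r)}\}.
\end{equation*}
This is allowed, since $D(\phi)\le\sigma D(w)\le1$ by Lemma \ref{pot}. The
lower bound on $w$ shows that $\phi=\sqrt\sigma\,w$ on $B$ and bounds $J$.
Using also (\ref{WP}) for $w\in\D_0$, we get
\begin{equation}
J\le2C_1(1+\bar r),\qquad\int_B\rho\,\phi^2\le\sigma D(w)\le1. \label{Jb}
\end{equation}

For the upper bound, apply (\ref{WP}) to $\psi-\phi$ to obtain
\begin{equation*}
\Big(\int_B\rho\,\psi^2\Big)^{1/2}\le D(\psi-\phi)^{1/2}+1\le D(\psi)^{1/2}+2.
\end{equation*}
Thus $\int_B\rho\,v_\sigma\le2D(\psi)+8\le J/2+13$. Together with (\ref{m2})
and (\ref{Jb}), this gives $\int_B\rho\,v\le C(1+\bar r)$.

For the lower bound we may assume $\bar r\ge3$. The function
$f=(\min\{r_\rho(x,\cdot),r\}-1)_+$ satisfies $|\nabla f|\le\sqrt\rho$, and
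$\nabla f=0$ almost everywhere outside $B\setminus B_\rho(x,1)$. By
(\ref{Green}), the Cauchy--Schwarz inequality and Lemma \ref{key},
\begin{equation*}
\frac{1+\bar r}2\le\bar r-1\le\int_{\partial\Omega}f\,d\nu_x
\le\int_B\sqrt\rho\,|\nabla v_\sigma|
\le(J+15)^{1/2}\Big(\int_B\rho\,\psi^2\Big)^{1/2}.
\end{equation*}
Since $\psi^2\le\phi^2+v$, (\ref{Jb}) now yields
$1+\bar r\le C\big(1+\int_B\rho\,v\big)$.
\end{proof}

Let us spell out how Theorem \ref{MSW} is recovered. If $r_\rho(p,x)\le r$,
then $B_\rho(p,r)\subset B_\rho(x,2r)$, and we let $\Omega$ exhaust $M$ in
Theorem \ref{A}. The maximum principle on the exhausting domains then covers
all other $x$.

\section{The Poisson equation}\label{S4}

We first convert estimates over all domains into supersolutions. The mechanism
is the classical relation between optimal stopping and the obstacle problem.

\begin{lemma}\label{obs}
Let $f\ge0$ and $\Theta$ be continuous on $M$, and define
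\begin{equation*}
\Theta^*(x)=\sup_{\Omega\ni x}\Big(\int_\Omega G_\Omega(x,y)f(y)\,dy
+\int_{\partial\Omega}\Theta\,d\nu_x\Big),
\end{equation*}
where $\Omega$ runs over domains. If $\Theta^*(p)<\infty$ for some $p$, there
is a function $u$, in $W^{2,q}_{\rm loc}(M)$ for all $q<\infty$, with
$\Delta u\le-f$ and $\Theta\le u\le\Theta^*+1$.
\end{lemma}

\begin{proof}
Shrinking $\Omega$ to $x$ shows that $\Theta^*\ge\Theta$. Choose a smooth
$\Theta_1$ with $\Theta\le\Theta_1\le\Theta+1$, and exhaust $M$ by domains
$\Omega_j\ni p$. By \cite[Chapter IV]{KS}, the obstacle problem on $\Omega_j$
has a solution $u_j$, lying in every $W^{2,q}(\Omega_j)$. That is,
$u_j=\Theta_1$ on $\partial\Omega_j$ and
\begin{equation*}
u_j\ge\Theta_1,\qquad\Delta u_j\le-f,\qquad
\Delta u_j=-f\ \text{ on }\{u_j>\Theta_1\}.
\end{equation*}

We claim that $u_j(x)\le\Theta^*(x)+1$. This is clear if $u_j(x)=\Theta_1(x)$.
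Otherwise, let $0<t<u_j(x)-\Theta_1(x)$. Choose a smoothly bounded open set
which contains the compact set $\{u_j\ge\Theta_1+t\}$ and is relatively compact
in $\{u_j>\Theta_1\}$. Let $\Omega$ be its component containing $x$. Then
$\Delta u_j=-f$ on $\Omega$ and $u_j\le\Theta+1+t$ on $\partial\Omega$. By
Green's formula $u_j(x)\le\Theta^*(x)+1+t$, and the claim follows as $t\to0$.

Almost everywhere on $\{u_j=\Theta_1\}$ we have $\Delta u_j=\Delta\Theta_1$.
So the nonnegative functions $u_j-\Theta_1$ have locally uniformly bounded
Laplacians, and they are bounded at $p$. By the Harnack inequality and
interior estimates, they are bounded in $W^{2,q}_{\rm loc}$ for each $q$. Any
subsequential limit of $u_j$ has the required properties.
\end{proof}

\begin{theorem}\label{bar}
Let $M$ be nonparabolic and assume (\ref{WPb}). For every positive, bounded,
locally Lipschitz $\phi\in\D_0$ there is a function $u$ with
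\begin{equation*}
\Delta u\le-\rho,\qquad u\ge\frac12\ln\phi.
\end{equation*}
\end{theorem}

\begin{proof}
Multiplying $\phi$ by a constant only shifts $u$, so we may assume
$D(\phi)\le1$. Fix $p$, and take $\sigma\ge\sup\phi^2$ such that
$G(p,\cdot)\le\sigma$ outside a compact set $S$. By (\ref{main}), every domain
$\Omega\ni p$ satisfies
\begin{equation*}
\int_\Omega\rho\,G_\Omega(p,\cdot)+\int_{\partial\Omega}\frac12\ln\phi\,d\nu_p
\le\int_S\rho\,G(p,\cdot)+\frac14\ln\sigma+\frac52+b\sigma.
\end{equation*}
Now apply Lemma \ref{obs} with $f=\rho$ and $\Theta=\frac12\ln\phi$.
\end{proof}

In view of Lemmas \ref{inf} and \ref{pot}, Theorem \ref{Dd} is the case
$\phi=\min\{G(p,\cdot),1\}^{\frac12+2\varepsilon}$. Any $u$ with
$\Delta u\le-f$ satisfies
\begin{equation}
u(p)-\int_{\partial\Omega}u\,d\nu_p\ge\int_\Omega G_\Omega(p,y)f(y)\,dy.
\label{sup}
\end{equation}
By (\ref{hyp}), the number $1/4$ in Theorem \ref{Dd} is therefore optimal.

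\begin{proof}[Proof of Theorem \ref{C}]
For every domain $\Omega$, $x\in\Omega$ and $0<r\le\infty$, we claim that
\begin{equation}
\int_{B_\rho(p,r)}\rho\,G_\Omega(x,\cdot)\le C\Big(1+\min\{r_\rho(x),r\}
+\int_{\partial\Omega}\min\{r_\rho(\xi),r\}\,d\nu_x(\xi)\Big). \label{cl}
\end{equation}
If $r_\rho(x)>r$, this follows from Theorem \ref{MSW}. If $r_\rho(x)\le r$,
then $B_\rho(p,r)\subset B_\rho(x,2r)$ and
\begin{equation*}
\min\{r_\rho(x,\xi),2r\}\le r_\rho(x)+2\min\{r_\rho(\xi),r\},
\end{equation*}
so (\ref{cl}) follows from Theorem \ref{A}.

Let $\pi$ be the probability measure on $(0,\infty]$ with
$\pi((t,\infty])=\kappa(t)$. Then
\begin{equation*}
\kappa(r_\rho)=\int\mathbf 1_{B_\rho(p,r)}\,d\pi(r),\qquad
W(t)=\int\big(1+\min\{t,r\}\big)\,d\pi(r).
\end{equation*}
Integrating (\ref{cl}) against $\pi$, we find
\begin{equation*}
\int_\Omega\rho\,\kappa(r_\rho)\,G_\Omega(x,\cdot)
\le CW(r_\rho(x))+C\int_{\partial\Omega}W(r_\rho)\,d\nu_x.
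\end{equation*}
So for $f=\rho\,\kappa(r_\rho)$ and $\Theta=-CW(r_\rho)$ we have
$\Theta^*\le CW(r_\rho)$, and Lemma \ref{obs} provides $u$.

Conversely, let $u$ be any supersolution. Take a domain $\Omega$ with
$B_\rho(p,t)\subset\Omega\subset B_\rho(p,t+\varepsilon)$, and integrate the
lower bound of Theorem \ref{A} against $\pi$. Using (\ref{sup}) and letting
$\varepsilon\to0$, we obtain
\begin{equation*}
u(p)-\min_{\partial B_\rho(p,t)}u\ge C^{-1}W(t)-1.
\end{equation*}
This is the asserted optimality.
\end{proof}

If $\kappa$ is integrable and $|\varphi|\le\kappa(r_\rho)$, then $u$ is
bounded. By (\ref{sup}), applied at each point of $M$, so is
$\int_M\rho\,G(x,\cdot)|\varphi|$. Hence the Green potential of $\rho\varphi$
is a bounded solution of the Poisson equation. For $\kappa=1$, Theorem \ref{C}
gives supersolutions of linear growth, but the equation itself behaves
differently.

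\begin{proposition}\label{Ex}
Let $M=\mathbb H^2\times\mathbb R$ and $\rho=1/4$, so that {\rm(H)} holds. Let
$\varphi=\varphi(z)$ be a smooth function on the second factor, with
$0\le\varphi\le1$, $\varphi=0$ for $z\le0$ and $\varphi=1$ for $z\ge1$. Then
no solution of $\Delta u=-\rho\varphi$ satisfies $u=o(r_\rho^2)$.
\end{proposition}

\begin{proof}
Suppose $u$ is such a solution. Let $u_0(z)$ solve $u_0''=-\varphi/4$ with
$u_0=0$ for $z\le0$. Then $h=u-u_0$ is harmonic and $|h|\le C(1+d^2+z^2)$,
where $d$ is the distance in $\mathbb H^2$ from a point $o$. Solutions of the
heat equation of polynomial growth are unique on $M$ (see
\cite[Chapter 11]{Gr}). Therefore, for every $t>0$,
\begin{equation*}
h(o,z)=\int_{\mathbb H^2}\int_{\mathbb R}P_t(o,y)\,k_t(z-z')\,h(y,z')\,dz'\,dy,
\end{equation*}
where $P_t$ and $k_t$ are the heat kernels of the two factors. As $t\to\infty$
we have $\int P_t(o,\cdot)\,d^2=O(t^2)$, because $\Delta d^2\le C(1+d)$. Also
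$\int|k_t^{(5)}|=O(t^{-5/2})$ and $\int z^2|k_t^{(5)}|=O(t^{-3/2})$. It
follows that $\partial_z^5h(o,z)=O(t^{-1/2})$ for fixed $z$, so $h(o,\cdot)$
is a polynomial. It is $o(z^2)$ as $z\to-\infty$, hence affine. Thus
$u(o,z)=-z^2/8+O(z)$ as $z\to+\infty$, a contradiction.
\end{proof}

\section{Applications}\label{S5}

In this section $M$ is complete. We denote by $\chi$ a compactly supported
Lipschitz function with $0\le\chi\le1$, $\chi=1$ on $B(p,R)$ and
$|\nabla\chi|\le1/R$. The first result plays the role of
\cite[Theorem 5.1]{MSW2}. Theorem \ref{bar} reduces it to a weighted form of
Yau's $L^2$ Liouville theorem \cite{Y1}.

\begin{theorem}\label{Li}
Let $M$ be complete and nonparabolic, and assume (\ref{WPb}). Let $w$ be a
locally Lipschitz superharmonic function with $0<w\le1$ and $w^s\in\D_0$ for
all $s>\frac12$. Let $\eta\ge0$ be continuous. Suppose that on $\{\eta>0\}$ it
is smooth and satisfies $\Delta\ln\eta\ge-K\rho$, where $K>0$. If
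\begin{equation*}
\int_M\eta^2w^{-\beta}<\infty\quad\text{for some }\beta>\frac K2-1,
\end{equation*}
then $\eta=0$.
\end{theorem}

\begin{proof}
Choose $s>\frac12$ and $0<a<1$ with $Ks-a\le\beta$. Theorem \ref{bar} gives
$u$ with $\Delta u\le-\rho$ and $u\ge\frac s2\ln w$. Put $h=\eta e^{-Ku}$.
This is a continuous nonnegative function with $\Delta\ln h\ge0$ where $h>0$.
So $h$ is subharmonic on $M$, and in particular lies in $W^{1,2}_{\rm loc}$.
Moreover,
\begin{equation*}
\int_Mw^ah^2\le\int_M\eta^2w^{a-Ks}\le\int_M\eta^2w^{-\beta}<\infty.
\end{equation*}
Let $Y=\nabla\ln w$. Testing $\Delta h\ge0$ with $w^ah\chi^2$ and
$\Delta w\le0$ with $w^{a-1}h^2\chi^2$, we get
\begin{align*}
\int_Mw^a\big(\chi^2|\nabla h|^2+a\chi^2h\langle\nabla h,Y\rangle
+2\chi h\langle\nabla h,\nabla\chi\rangle\big)&\le0,\\
\int_Mw^a\big((a-1)\chi^2h^2|Y|^2+2\chi^2h\langle\nabla h,Y\rangle
+2\chi h^2\langle Y,\nabla\chi\rangle\big)&\ge0.
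\end{align*}
Subtracting $a/2$ times the second inequality from the first yields
\begin{equation*}
\int_Mw^a\chi^2\Big(|\nabla h|^2+\frac{a(1-a)}2h^2|Y|^2\Big)
\le\int_Mw^a\chi h\,\langle ahY-2\nabla h,\nabla\chi\rangle.
\end{equation*}
By the Cauchy--Schwarz inequality, the left side is at most
$C(a)R^{-2}\int_Mw^ah^2$. Letting $R\to\infty$, we see that $h$ is constant
and $hY=0$. But $w\in\D_0$ is not constant, by (D1). Hence $h=0$.
\end{proof}

The range of $\beta$ is optimal for every $K$. On the hyperbolic disk take
$\rho=1/4$, $w=\min\{G(0,\cdot),1\}$ and $\eta=(1-|z|^2)^{K/4}$. Then
$\Delta\ln\eta=-K\rho$, and the integral is finite for all $\beta<K/2-1$.

From now on $(M,\omega)$ is K\"ahler of complex dimension $m$. We use the
Chern--Lu inequality (see \cite{Y2}) in the following form. Suppose that
$\Ric\ge-K\rho$ and that $F$ is a holomorphic map from an open subset of $M$
into a Hermitian manifold whose bisectional curvature is bounded above. Then,
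where $dF\ne0$,
\begin{equation}
\Delta\ln|dF|\ge-K\rho-c\,|dF|^2 \label{CL}
\end{equation}
for a constant $c\ge0$, and $c=0$ if the target is flat.

For $K<2$, Theorem \ref{Li} applies directly to the length of an $L^2$
holomorphic $1$-form $\theta$. To reach $K<4$ we must replace $|\theta|$ by a
function with better integrability, which we build from a potential of
$i\theta\wedge\bar\theta$. Finding such a potential by solving the traced
equation is the method of Mok, Siu and Yau \cite{MSY}. The second identity
below is a variant of Gromov's cup product lemma \cite{Gro}; see also
\cite{NR}.

\begin{lemma}\label{PL}
Let $M$ be a complete nonparabolic K\"ahler manifold and $\theta\ne0$ a closed
holomorphic $1$-form in $L^2$. There is a smooth function $U>0$ with
\begin{equation*}
\ddb U=-i\theta\wedge\bar\theta,\qquad\partial U\wedge\theta=0.
\end{equation*}
Moreover, $w=\min\{U,1\}$ satisfies $w^s\in\D_0$ for all $s>\frac12$, and
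\begin{equation}
\int_Me^{-2U}w^{-\beta}|\nabla U|^2<\infty\quad\text{for all }\beta<1.
\label{Uint}
\end{equation}
\end{lemma}

\begin{proof}
The form $T=i\theta\wedge\bar\theta$ is closed and semipositive, and
$T\wedge T=0$. Consider the complete K\"ahler metric $\tilde\omega=\omega+T$.
Let $\lambda$ be the trace of $T$ with respect to $\omega$, a constant
multiple of $|\theta|^2$. Then $d\tilde V=(1+\lambda)\,dV$, and the trace of
$T$ with respect to $\tilde\omega$ is $\tau=\lambda/(1+\lambda)$. Thus
$\tau\in L^1(d\tilde V)\cap L^2(d\tilde V)$. Diagonalizing $T$, we also see
that
\begin{equation}
|\nabla f|^2\,dV\le|\tilde\nabla f|_{\tilde\omega}^2\,d\tilde V \label{comp}
\end{equation}
for every function $f$. So $\tilde\omega$ is nonparabolic. In particular it
has infinite volume, and no nonzero $L^2$ harmonic function.

Let $U$ be the Green potential of $2\tau$ for the metric $\tilde\omega$. Lemma
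\ref{pot} and (\ref{comp}) show that $w^s\in\D_0$ for $s>\frac12$. They also
show that $\int_{\{U<k\}}|\nabla U|^2\le Ck$ for all $k>0$. The first fact
with $s=1-\beta/2$ controls the part of (\ref{Uint}) where $U<1$, and the
second controls the rest.

We next prove that $\ddb U=-T$. Norms and traces in this paragraph refer to
$\tilde\omega$. For $f\in C_0^\infty(M)$, the form $\gamma=T+\ddb f$ has trace
$\tau+\frac12\tilde\Delta f$. If $m\ge2$, then
\begin{equation*}
m(m-1)\,\gamma^2\wedge\tilde\omega^{m-2}
=\big((\operatorname{tr}\gamma)^2-|\gamma|^2\big)\,\tilde\omega^m.
\end{equation*}
The left side has integral zero, by Stokes' theorem and $T\wedge T=0$. Hence
\begin{equation}
\|T+\ddb f\|_{L^2}=\|\tau+\tfrac12\tilde\Delta f\|_{L^2}, \label{Hodge}
\end{equation}
and this is trivially true for $m=1$. Let
$U_\varepsilon=2(\varepsilon-\tilde\Delta)^{-1}\tau$. By completeness,
$C_0^\infty(M)$ is a core for $\tilde\Delta$. Approximating $U_\varepsilon$ in
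the graph norm, we deduce from (\ref{Hodge}) that
\begin{equation*}
\|T+\ddb U_\varepsilon\|_{L^2}
\le\|\varepsilon(\varepsilon-\tilde\Delta)^{-1}\tau\|_{L^2}.
\end{equation*}
As $\varepsilon\to0$, the right side tends to zero by the spectral theorem,
while $U_\varepsilon$ increases to $U$. So $\ddb U=-T$.

The identity $\partial U\wedge\theta=0$ is trivial for $m=1$. For $m\ge2$ let
$S=T\wedge\omega^{m-2}$, a closed form. Since $T\wedge S=0$, we have
$\ddb(e^{-U})\wedge S=e^{-U}i\partial U\wedge\bar\partial U\wedge S$. Stokes'
theorem gives
\begin{equation*}
\int_M\chi^2e^{-U}\,i\partial U\wedge\bar\partial U\wedge S
=2\int_M\chi e^{-U}\,i\partial\chi\wedge\bar\partial U\wedge S.
\end{equation*}
For $(1,0)$-forms $\alpha_1,\alpha_2$, the form
$i\alpha_1\wedge\bar\alpha_2\wedge S$ is a fixed positive multiple of
$\langle\alpha_1\wedge\theta,\alpha_2\wedge\theta\rangle\,dV$. Therefore
\begin{equation*}
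\int_M\chi^2e^{-U}|\partial U\wedge\theta|^2
\le4\int_M|\partial\chi\wedge\theta|^2\le\frac C{R^2}\int_M|\theta|^2.
\end{equation*}
Letting $R\to\infty$ finishes the proof.
\end{proof}

The next lemma involves no curvature on either manifold.

\begin{lemma}\label{map}
Let $M$ be a nonparabolic K\"ahler manifold on which every harmonic function
of finite energy is constant. Then every finite energy holomorphic map $F$
from $M$ into a complete Hermitian manifold $(N,\omega_N)$ is constant.
\end{lemma}

\begin{proof}
By (D3), each $\phi\in\D$ determines a unique number $\ell(\phi)$ with
$\phi-\ell(\phi)\in\D_0$. The functional $\ell$ is linear, and (D2) gives
$\ell(|\phi|)=|\ell(\phi)|$. So $\ell$ is monotone and commutes with finite
minima.

For $q\in N$, the function $d_q=\operatorname{dist}_N(F(\cdot),q)$ lies in
$\D$, and $q\mapsto\ell(d_q)$ is nonnegative and $1$-Lipschitz. We claim that
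it has a zero. Fix $q_0$ and let $L=\ell(d_{q_0})+1$. The closed ball $Z$ of
radius $L$ about $q_0$ is compact. Cover it by balls of radius $\varepsilon$
centered at $q_1,\dots,q_k\in Z$. Then
\begin{equation*}
\min\{d_{q_1}-\varepsilon,\dots,d_{q_k}-\varepsilon,\,L-d_{q_0}\}\le0
\quad\text{on }M.
\end{equation*}
Applying $\ell$, we find $\ell(d_{q_j})\le\varepsilon$ for some $j\ge1$. By
compactness, $\ell(d_q)=0$ for some $q\in Z$.

Take holomorphic coordinates $z$ centered at $q$, and cut off $\ln|z|$ to get
a compactly supported function $\Lambda\le0$ on $N$. It is smooth away from
$q$, equals $\ln|z|$ near $q$, and satisfies $\ddb\Lambda\ge-C\omega_N$. For
$j\ge1$ put
\begin{equation*}
v_j=(\Lambda\circ F+j)_+.
\end{equation*}
The function $(\Lambda+j)_+$ is Lipschitz on $N$ and vanishes near $q$. So
$v_j\in\D$ and $0\le v_j\le C_jd_q$, which gives $\ell(v_j)=0$, that is,
$v_j\in\D_0$. Since $F$ is holomorphic and $M$ is K\"ahler,
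$\Delta v_j\ge-C|dF|^2$ weakly, with $C$ independent of $j$. As
$0\le v_j\le j$, (D2) allows us to test this inequality with $v_j$, and
\begin{equation*}
D(v_j)\le Cj\int_M|dF|^2.
\end{equation*}
If $F$ were not identically $q$, we would have $v_j\ge j-C$ on a fixed small
ball. Then (D1) would give $(j-C)^2\le C'j$ for all large $j$, which is
absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{F}]
We may assume $K>0$. Replacing $\rho$ by $\rho+f/K$ and using Lemma \ref{inf},
we may also assume that (\ref{WPb}) holds and that $\Ric\ge-K\rho$ on all of
$M$.

(a) The $(1,0)$-part $\theta$ of a real $L^2$ harmonic $1$-form is again $L^2$
and harmonic. By completeness it is closed, hence holomorphic. Suppose that
$\theta\ne0$. Let $U$ and $w$ be given by Lemma \ref{PL}, and note that both
are superharmonic. Define
\begin{equation*}
\eta=e^{-U}\big(|\partial U|^2+U|\theta|^2\big)^{1/2}.
\end{equation*}
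Near a point where $\theta\ne0$, choose holomorphic coordinates whose first
member $z$ satisfies $dz=\theta$. By Lemma \ref{PL}, the real function $U$
depends only on $z,\bar z$, and $U_{z\bar z}=-1$. Thus
$\eta=e^{-U}Q^{1/2}|dz|$ with $Q=|U_z|^2+U$. We compute
\begin{equation*}
Q_z=U_{zz}U_{\bar z},\qquad Q_{z\bar z}=|U_{zz}|^2,\qquad
(\ln Q)_{z\bar z}=\frac{U\,|U_{zz}|^2}{Q^2}\ge0.
\end{equation*}
So $\ln Q$ and $-U$ are plurisubharmonic. Applying (\ref{CL}) to the function
$z$, we obtain
\begin{equation*}
\Delta\ln\eta\ge-K\rho
\end{equation*}
on the dense open set $\{\theta\neq0\}$. By continuity this holds wherever
$\eta>0$.

Since $K<4$, we can choose $\beta$ with $K/2-1<\beta<1$. The function
$Ue^{-2U}w^{-\beta}$ is bounded. Together with (\ref{Uint}) and
$\theta\in L^2$, this shows that $\int_M\eta^2w^{-\beta}<\infty$. Theorem
\ref{Li} gives $\eta=0$, contradicting $\theta\ne0$.

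(b) The differential of a harmonic function of finite energy is an $L^2$
harmonic $1$-form. So (a) allows us to apply Lemma \ref{map}.

(c) By (\ref{CL}), $\eta=|dF|$ satisfies $\Delta\ln\eta\ge-K\rho'$, where
$\rho'=\rho+c\,|dF|^2/K$. By Lemma \ref{inf}, $\rho'$ satisfies (\ref{WPb}).
Since $K<2$, Theorem \ref{Li} applies with $\beta=0$ and
$w=\min\{G(p,\cdot),1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
Suppose $M$ has two nonparabolic ends. Then $M$ is nonparabolic and, by Li and
Tam \cite{LT}, it carries a nonconstant harmonic function of finite energy.
This contradicts Theorem \ref{F}(a).

It remains to recall why $\int_E\rho<\infty$ for a parabolic end $E$ (compare
\cite{LW1}). On such an end there are functions $0\le f_j\le1$, compactly
supported in $\overline E$ and with bounded energies, which converge to $1$.
Multiply them by a fixed function that vanishes near $\partial E$ and equals
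$1$ outside a compact subset of $\overline E$. Then (\ref{WPb}) and Fatou's
lemma give $\int_E\rho<\infty$.
\end{proof}

Under the hypotheses of \cite[Theorem 1.6]{MSW2}, each end contains infinitely
many disjoint unit $\rho$-balls, so $\int_E\rho=\infty$ and Theorem \ref{E}
applies.

Finally, products of the kind noted in \cite{LW2} show that $K=4$ cannot be
allowed. Let $\Sigma=\mathbb R\times S^1$ carry the hyperbolic metric
$dt^2+\cosh^2t\,d\vartheta^2$, and let $M$ be the product of $\Sigma$ with a
flat complex torus of dimension $m-1$. The positive function
$h=(\cosh t)^{-1/2}$ satisfies $\Delta h\le-h/4$. Hence (\ref{WP}) holds with
$\rho=1/4$, and $\Ric\ge-4\rho$. Yet $M$ has two nonparabolic ends of infinite
volume. Moreover, $\Sigma$ is biholomorphic to a bounded annulus in
$\mathbb C$, whose coordinate is a nonconstant holomorphic function of finite
energy on $M$.

\begin{thebibliography}{99}

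\bibitem{CMP} G. Catino, D. D. Monticelli and F. Punzo, \emph{The Poisson
equation on Riemannian manifolds with weighted Poincar\'e inequality at
infinity}, arXiv:1905.01012.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet forms and
symmetric Markov processes}, 2nd ed., de Gruyter, 2011.

\bibitem{Gr} A. Grigor'yan, \emph{Heat kernel and analysis on manifolds},
Amer. Math. Soc. and International Press, 2009.

\bibitem{Gro} M. Gromov, \emph{Sur le groupe fondamental d'une vari\'et\'e
k\"ahl\'erienne}, C. R. Acad. Sci. Paris S\'er. I 308 (1989), 67--70.

\bibitem{KS} D. Kinderlehrer and G. Stampacchia, \emph{An introduction to
variational inequalities and their applications}, Academic Press, 1980.

\bibitem{La} K.-H. Lam, \emph{Results on a weighted Poincar\'e inequality of
complete manifolds}, Trans. Amer. Math. Soc. 362 (2010), 5043--5062.

\bibitem{Le} F. Ledrappier, \emph{Harmonic measures and Bowen--Margulis
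measures}, Israel J. Math. 71 (1990), 275--287.

\bibitem{LT} P. Li and L.-F. Tam, \emph{Harmonic functions and the structure
of complete manifolds}, J. Differential Geom. 35 (1992), 359--383.

\bibitem{LW1} P. Li and J. Wang, \emph{Weighted Poincar\'e inequality and
rigidity of complete manifolds}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006),
921--982.

\bibitem{LW2} P. Li and J. Wang, \emph{Connectedness at infinity of complete
K\"ahler manifolds and locally symmetric spaces}, arXiv:math/0701865.

\bibitem{LY} P. Li and S.-T. Yau, \emph{Curvature and holomorphic mappings of
complete K\"ahler manifolds}, Compositio Math. 73 (1990), 125--144.

\bibitem{MSY} N. Mok, Y.-T. Siu and S.-T. Yau, \emph{The Poincar\'e--Lelong
equation on complete K\"ahler manifolds}, Compositio Math. 44 (1981),
183--218.

\bibitem{M} O. Munteanu, \emph{Two results on the weighted Poincar\'e
inequality on complete K\"ahler manifolds}, Math. Res. Lett. 14 (2007).

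\bibitem{MS} O. Munteanu and N. Sesum, \emph{The Poisson equation on complete
manifolds with positive spectrum and applications}, arXiv:0811.1200.

\bibitem{MSW1} O. Munteanu, C.-J. A. Sung and J. Wang, \emph{Poisson equation
on complete manifolds}, arXiv:1701.02865.

\bibitem{MSW2} O. Munteanu, C.-J. A. Sung and J. Wang, \emph{Weighted
Poincar\'e inequality and the Poisson equation}, Trans. Amer. Math. Soc. 374
(2021). Statement numbers refer to arXiv:1904.13337.

\bibitem{NR} T. Napier and M. Ramachandran, \emph{The Bochner--Hartogs
dichotomy for bounded geometry hyperbolic K\"ahler manifolds},
arXiv:1506.04328.

\bibitem{Y1} S.-T. Yau, \emph{Some function-theoretic properties of complete
Riemannian manifold and their applications to geometry}, Indiana Univ. Math.
J. 25 (1976), 659--670.

\bibitem{Y2} S.-T. Yau, \emph{A general Schwarz lemma for K\"ahler manifolds},
Amer. J. Math. 100 (1978), 197--203.

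\end{thebibliography}

\end{document}
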